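\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\hr}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Alt}{Alt}

\title[Simple groups and profinite ambiguity]
{Amalgams of simple groups, Grothendieck pairs, and a short proof of uncountable profinite ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a finitely presented, non-elementary, relatively hyperbolic group with $H_2(\G,\Z)=0$. Bridson and Reid proved that, under conditions on torsion and centralisers, if $G$ maps onto a finite-index subgroup of $[\G,\G]$, then $G\times G$ has uncountably many non-isomorphic subgroups whose inclusions induce isomorphisms of profinite completions, infinitely many of them finitely generated. We give a short proof. In place of their infinite towers of small-cancellation quotients with prescribed torsion, we take one common quotient with an amalgam of two simple groups. No direct limits are needed, and the hypothesis on torsion disappears.
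\end{abstract}

\maketitle

\section{Introduction}

The profinite completion $\wh X$ of a group $X$ assembles its finite quotients, and one would like to know how much of $X$ it remembers. We call the inclusion $P\hr X$ of a proper subgroup a \emph{Grothendieck pair} if it induces an isomorphism $\wh P\to\wh X$; finiteness conditions will be stated when they are wanted. Bridson and Reid \cite{BR} showed that such pairs abound in the direct squares of many groups from hyperbolic geometry. The purpose of this note is to give a simpler proof of their main theorem, which appears in a stronger form as Theorem \ref{t:main} below. The following special case shows what is at stake.

\begin{letterthm}\label{t:knots}
Let $G$ be the fundamental group of the $n$-fold cyclic cover of $\mathbb S^3$ branched over a knot, and suppose that the quotient orbifold is hyperbolic. Then there are $2^{\aleph_0}$ pairwise non-isomorphic groups $P$ that form Grothendieck pairs $P\hr G\times G$, and infinitely many of them are finitely generated.
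\end{letterthm}

One example is the group of the Weeks manifold, which is itself determined by its profinite completion among finitely generated, residually finite groups \cite{BMRS}.

The method goes back to work on a question of Grothendieck \cite{groth}, which was finally answered by Bridson and Grunewald \cite{BG}. Platonov and Tavgen \cite{PT} obtained Grothendieck pairs from the fibre product of an epimorphism $G\onto E$, where $E$ has no non-trivial finite quotients and $H_2(E,\Z)=0$. Bass and Lubotzky \cite{BL} took $G$ to be hyperbolic, using quotients supplied by Olshanskii \cite{Ol} and universal central extensions to deal with $H_2$. Bridson, Reid and Spitler \cite{BRS} produced infinitely many non-isomorphic fibre products by means of the common quotient theorem of Arzhantseva, Minasyan and Osin \cite{AMO}.

To get uncountably many, Bridson and Reid build an infinite tower $\G\onto Q_1\onto Q_2\onto\cdots$ for each increasing sequence of suitable primes, introducing torsion of one new prime order at each step. This calls for a refinement of the common quotient theorem that controls torsion and is injective on specified subgroups \cite[Theorem 3.1]{BR}. They then lift the tower to universal central extensions, pass to the direct limit, track torsion, centre and homology there, and compare the profinite completions of nested fibre products. We replace all of this by the following result.

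\begin{letterthm}\label{t:quotients}
Every finitely presented, non-elementary, relatively hyperbolic group $\G$ has $2^{\aleph_0}$ pairwise non-isomorphic quotients $Q$ such that
\begin{enumerate}
\item $Q$ is non-elementary and relatively hyperbolic, with trivial centre;
\item $\wh Q=1$.
\end{enumerate}
Infinitely many of these quotients are finitely presented.
\end{letterthm}

The idea is that an amalgam of two simple groups leaves a trace in \emph{every} non-trivial quotient, so there is no need to know how the quotient was made. If $S$ is simple, then a non-trivial quotient of $S*S$ contains $S$, and this gives uncountably many groups. A non-trivial quotient of $\Alt(n+1)*_{\Alt(n)}\Alt(n+1)$ is generated by two finite subgroups that share at least $n!/2$ elements. A given relatively hyperbolic group allows this for only finitely many $n$, and this gives infinitely many finitely presented groups.

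\begin{letterthm}\label{t:main}
Let $\G$ be a finitely presented, non-elementary, relatively hyperbolic group with $H_2(\G,\Z)=0$. Let $G$ be a group that maps onto a finite-index subgroup of $[\G,\G]$. Suppose that $G$ has a central subgroup $Z$, possibly trivial, such that every non-trivial element of $G/Z$ has virtually cyclic centraliser. Then
\begin{enumerate}
\item $G\times G$ has $2^{\aleph_0}$ pairwise non-isomorphic subgroups $P_\lambda$ whose inclusions induce isomorphisms $\wh P_\lambda\to\wh{G\times G}$;
\item if $G$ is finitely generated, then so are infinitely many of the $P_\lambda$.
\end{enumerate}
\end{letterthm}

In \cite[Theorem C]{BR} it is assumed in addition that $G/Z$ is hyperbolic and that infinitely many primes fail to be orders of elements of $\G$. Finite generation of $G$ is tacit there. It is automatic when $G$ is hyperbolic, and it cannot be omitted from (2) for central extensions: if we replace $G$ by $G\times\bigoplus_{\mathbb N}\Z/2$, the other hypotheses persist, but the square of this group maps onto $(\Z/2)^n$ for all $n$, which no finitely generated group does.

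Our one appeal to small cancellation theory is the common quotient theorem in its original form \cite[Theorem 1.4]{AMO}, which is less than \cite{BR} uses. Beyond that we need standard facts about central extensions and relative hyperbolicity, together with the classical examples of Higman \cite{higman} and Camm \cite{camm}. No result of \cite{BR} or \cite{BRS} is assumed.

The passage from quotients to fibre products follows the plan of \cite{BL,BRS,BR}, and the idea of recovering the quotient from centralisers is taken from \cite{BR}. Counting finitely generated subgroups is a classical way to obtain uncountably many quotients; it appears in the introduction to \cite{AMO} as a consequence of SQ-universality. Groups generated by overlapping finite subgroups were used to constrain common quotients in \cite{ABJ}, and \cite[Corollary 4.1]{BR} draws on that higher-dimensional construction to distinguish quotients. Here a single amalgam of finite groups does the job.

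\section{Preliminaries}

\subsection{Profinite completions}
Recall that an inclusion $P\hr X$ induces an isomorphism $\wh P\to\wh X$ if and only if
\begin{enumerate}
\item[(a)] $PV=X$ for every finite-index normal subgroup $V$ of $X$, and
\item[(b)] every finite-index normal subgroup of $P$ contains $P\cap V$ for some finite-index subgroup $V$ of $X$.
\end{enumerate}
These conditions express surjectivity and injectivity respectively. Note also that $\wh X=1$ if and only if $X$ has no proper subgroup of finite index.

\subsection{Fibre products}
Let $f\colon G\onto E$ be an epimorphism with kernel $N$, and let $\Delta_G<G\times G$ be the diagonal. The \emph{fibre product} of $f$ is
\[
P=\{(x,y)\in G\times G\mid f(x)=f(y)\}=(N\times1)\,\Delta_G .
\]
The following is the criterion of Platonov and Tavgen \cite{PT,BL}. We include a proof because we need it without finiteness assumptions.

\begin{proposition}\label{p:PT}
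If $\wh E=1$ and every central extension of $E$ splits, then $P\hr G\times G$ induces an isomorphism of profinite completions. If $G$ is finitely generated and $E$ is finitely presented, then $P$ is finitely generated.
\end{proposition}

\begin{proof}
Every finite-index subgroup $K<G$ maps onto $E$, so $NK=G$. As $P$ contains $N\times N$, we get $P\,(K\times K)=G\times G$. This proves (a).

For (b), let $U$ be normal of finite index in $P$, and put $L=\{n\in N\mid (n,1)\in U\}$. Then $L$ has finite index in $N$, and it is normal in $G$ because $\Delta_G$ normalises $U$. The centraliser of the finite normal subgroup $N/L$ has finite index in $G/L$, so it maps onto $E$, with central kernel. Splitting this extension, we obtain a complement $K/L$ to $N/L$ in $G/L$. Thus $K$ has finite index in $G$ and $K\cap N=L$. The subgroup $K_0=\{k\in K\mid (k,k)\in U\}$ also has finite index. If $(x,y)\in P\cap(K_0\times K_0)$, then $xy^{-1}\in K\cap N=L$, whence $(x,y)=(xy^{-1},1)(y,y)\in U$.

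Under the hypotheses of the last assertion, $N$ is the normal closure in $G$ of a finite set $T$, and $P$ is generated by $T\times1$ and the finitely generated group $\Delta_G$.
\end{proof}

\subsection{Central extensions}
Let $Q=F/R$ be a perfect group, with $F$ free. Its \emph{universal central extension} is $\wt Q=[F,F]/[F,R]\onto Q$. The group $\wt Q$ is perfect, and every central extension of $\wt Q$ splits \cite[\S5]{milnor}. The next lemma is a version of the lifting argument of \cite{BL,BRS}, read off here from Hopf's formula $H_2(F/R,\Z)\cong(R\cap[F,F])/[F,R]$, which holds for any normal subgroup $R$ of $F$ \cite[II.5]{brown}.

\begin{lemma}\label{l:lift}
Let $\G$ be a finitely generated group with $H_2(\G,\Z)=0$, and let $Q$ be a quotient of $\G$ with $\wh Q=1$. Then $Q$ is perfect, $\wt Q$ has no non-trivial finite quotients, and every finite-index subgroup of $[\G,\G]$ maps onto $\wt Q$. If $Q$ is finitely presented, then so is $\wt Q$.
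\end{lemma}

\begin{proof}
The abelianisation of $Q$ is finitely generated and has no non-trivial finite quotients, so it is trivial. A finite quotient of $\wt Q$ becomes trivial when the image of the centre is killed, so it is abelian. It is also perfect, and hence trivial.

Write $\G=F/R_0$ and $Q=F/R$, with $F$ free of finite rank and $R_0\le R$. Hopf's formula gives $R_0\cap[F,F]=[F,R_0]$, and so
\[
[\G,\G]\cong[F,F]/[F,R_0]\onto[F,F]/[F,R]=\wt Q .
\]
This map is still surjective on finite-index subgroups, since $\wt Q$ has no proper subgroup of finite index.

If $Q$ is finitely presented, then $R/[F,R]$ is a finitely generated abelian group. It contains the kernel of $\wt Q\onto Q$, so $\wt Q$ is finitely presented.
\end{proof}

\section{Common quotients and finite subgroups of relatively hyperbolic groups}

We use relative hyperbolicity in the sense of \cite{osin}, always with proper peripheral subgroups. \emph{Non-elementary} means not virtually cyclic, and finite groups count as virtually cyclic. Non-elementary hyperbolic groups are examples, as are free products of two infinite groups.

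\begin{theorem}[{\cite[Theorem 1.4]{AMO}}]\label{t:AMO}
Any two finitely generated, non-elementary, relatively hyperbolic groups $G_1$ and $G_2$ have a common quotient $Q$ that is non-elementary and relatively hyperbolic. It can be obtained by adding finitely many relations to $G_1*G_2$, so it is finitely presented if $G_1$ and $G_2$ are.
\end{theorem}

We may always take $Q$ to have trivial centre. Indeed, a non-elementary relatively hyperbolic group has a largest finite normal subgroup, this subgroup contains the centre, and the quotient by it is again non-elementary and relatively hyperbolic \cite[\S3 and Lemma 4.4]{AMO}. That quotient has no non-trivial finite normal subgroup, so it is centreless, and passing to it preserves finite presentability.

\subsection{Large finite subgroups}
The following is a special case of a folklore lemma recorded by Guirardel and Levitt \cite[Lemma 3.1]{GL}. We give the usual horoball argument.

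\begin{lemma}\label{l:finite}
If $Q$ is finitely generated, non-elementary and relatively hyperbolic, then there is a constant $M$ such that $|U\cap V|\le M$ whenever $U$ and $V$ are finite subgroups that together generate $Q$.
\end{lemma}

\begin{proof}
Let $X$ be the cusped space of $Q$, formed from a Cayley graph $\mathcal C$ by attaching a combinatorial horoball to each coset of each peripheral subgroup. This is a locally finite, $\delta$-hyperbolic graph on which $Q$ acts properly by isometries \cite[Theorem 3.25]{GM}; see \cite{hruska} for the equivalence of the definitions. The components of $X\smallsetminus\mathcal C$ are the open horoballs. Their stabilisers are conjugates of peripheral subgroups, and so are proper subgroups of $Q$.

There is a constant $r_0$ such that every finite subgroup of $Q$ moves some point of $X$ by at most $r_0$: take a quasi-centre of an orbit \cite[III.$\Gamma$.3.3]{BH}. Since quadrilaterals are $2\delta$-slim, an isometry that moves both ends of a geodesic by at most $r_0$ moves all of its points by at most $r=3r_0+4\delta$. The closed $r$-neighbourhood $Y$ of $\mathcal C$ is cocompact, so there is a uniform bound $M$ on the number of elements of $Q$ that move any one point of $Y$ by at most $r$.

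Suppose that $U$ and $V$ are finite and $|U\cap V|>M$. Choose points $x$ and $y$ moved by at most $r_0$ by $U$ and $V$ respectively. Each point of a geodesic $[x,y]$ is moved by at most $r$ by all of $U\cap V$, so this geodesic misses $Y$. Hence a single open horoball contains it, along with the closed $r$-balls about $x$ and $y$. Both $U$ and $V$ preserve this horoball, so they do not generate $Q$.
\end{proof}

\section{Many quotients from amalgams of simple groups}

We need two classical constructions. Higman \cite{higman} found an infinite, finitely presented group $J$ with $\wh J=1$. Camm \cite{camm} found $2^{\aleph_0}$ pairwise non-isomorphic, finitely generated, infinite simple groups.

\begin{proof}[Proof of Theorem \ref{t:quotients}]
As in \cite[Corollary 1.6]{AMO}, apply Theorem \ref{t:AMO} to $\G$ and $J*J$. This gives a finitely presented, non-elementary, relatively hyperbolic quotient $\G_0$ of $\G$ with $\wh\G_0=1$. For each finitely generated, non-elementary, relatively hyperbolic group $W$, let $Q(W)$ be a centreless common quotient of $\G_0$ and $W$ provided by Theorem \ref{t:AMO}. It satisfies (1) and (2), and it is finitely presented if $W$ is. We make two choices of $W$.

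First let $W=S*S$, where $S$ is one of Camm's groups. Since $Q(W)\ne1$, one of the two factors has non-trivial image, and by simplicity $S$ embeds in $Q(W)$. A countable group has only countably many finitely generated subgroups. So each isomorphism type occurs as $Q(S*S)$ for only countably many $S$, and $2^{\aleph_0}$ types occur.

Next, for $n\ge5$, let
\[
W_n=\Alt(n+1)*_{\Alt(n)}\Alt(n+1).
\]
This group is finitely presented, virtually free and non-elementary. One of the two factors has non-trivial image in $Q(W_n)$, so it embeds. Then $\Alt(n)$ embeds, so the other factor has non-trivial image and embeds too. Thus $Q(W_n)$ is generated by two finite subgroups whose intersection has order at least $n!/2$. By Lemma \ref{l:finite}, each isomorphism type occurs as $Q(W_n)$ for only finitely many $n$. Hence infinitely many finitely presented types occur.
\end{proof}

\section{From non-isomorphic quotients to non-isomorphic fibre products}

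It remains to see that the fibre product remembers the quotient. For a group $X$, let $Z(X)$ be its centre, and let $D(X)$ be the subgroup generated by the centralisers of its non-trivial normal subgroups. Both are characteristic.

\begin{lemma}\label{l:recover}
Let $Z$ be a central subgroup of $G$ such that every non-trivial element of $H=G/Z$ has virtually cyclic centraliser. Let $E$ be a central extension of a non-elementary, centreless group $Q$, and let $P$ be the fibre product of an epimorphism $f\colon G\onto E$. Put $\ol P=P/Z(P)$. Then $Q$ is isomorphic to the quotient of $\ol P/D(\ol P)$ by its centre.
\end{lemma}

\begin{proof}
Let $N=\ker f$ and let $\ol N$ be its image in $H$. The image of $Z$ in $Q$ is central, hence trivial, so $H/\ol N\cong E/f(Z)$ is a central extension of $Q$. Since $Q$ is centreless, it is the quotient of $H/\ol N$ by its centre. It therefore suffices to prove that $\ol P/D(\ol P)\cong H/\ol N$.

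We claim that
\begin{equation}\label{e:prime}
\text{every non-trivial normal subgroup $K$ of $H$ has trivial centraliser.}
\end{equation}
Otherwise $K$ is virtually cyclic, so it has a non-trivial characteristic subgroup that is finite or infinite cyclic. A non-trivial element of that subgroup has finitely many conjugates in $H$, so its virtually cyclic centraliser has finite index. This is impossible, because $H$ maps onto the non-elementary group $Q$.

In particular $H$ is centreless, so $Z=Z(G)$. Since $P$ contains $\Delta_G$, it follows that $Z(P)=P\cap(Z\times Z)$. Thus $\ol P$ is the image of $P$ in $H\times H$, namely the fibre product $(\ol N\times1)\Delta_H$ of $H\onto H/\ol N$.

Suppose that $(a,b)\in\ol P$ centralises a non-trivial normal subgroup of $\ol P$. At least one coordinate projection of that subgroup is a non-trivial normal subgroup of $H$, so \eqref{e:prime} gives $a=1$ or $b=1$. In either case $(a,b)\in\ol N\times\ol N$. Conversely, if $\ol N\ne1$, then $\ol N\times1$ and $1\times\ol N$ are non-trivial normal subgroups of $\ol P$ that centralise each other. So $D(\ol P)=\ol N\times\ol N$ whether or not $\ol N$ is trivial, and $\ol P/D(\ol P)\cong H/\ol N$.
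\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $Q_\lambda$ run over the quotients of $\G$ given by Theorem \ref{t:quotients}. By Lemma \ref{l:lift} there are epimorphisms $G\onto\wt Q_\lambda$; let $P_\lambda$ be their fibre products. The group $\wt Q_\lambda$ has no non-trivial finite quotients and all of its central extensions split. So, by Proposition \ref{p:PT}, the inclusion $P_\lambda\hr G\times G$ induces an isomorphism of profinite completions. Lemma \ref{l:recover} recovers $Q_\lambda$ from the abstract group $P_\lambda$, so the $P_\lambda$ are pairwise non-isomorphic. This proves (1).

Infinitely many of the $Q_\lambda$ are finitely presented, and then so is $\wt Q_\lambda$, by Lemma \ref{l:lift}. If $G$ is finitely generated, Proposition \ref{p:PT} shows that the corresponding $P_\lambda$ are finitely generated. This proves (2).
\end{proof}

\section{Examples from branched covers}

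The verification of the hypotheses in these examples is that of \cite[\S7]{BR}.

\begin{proof}[Proof of Theorem \ref{t:knots}]
Let $\G$ be the fundamental group of the quotient orbifold. It is a cocompact lattice in $\mathrm{PSL}(2,\mathbb C)$, so it is non-elementary and hyperbolic. The knot group has a presentation of deficiency one, and killing the $n$th power of a meridian gives a presentation of $\G$ with equally many generators and relators. As $H_1(\G,\Z)=\Z/n$ is finite, the cellular boundary map $C_2\to C_1$ of the presentation complex is injective. The second homology of this complex maps onto $H_2(\G,\Z)$, which therefore vanishes. Finally, $G=[\G,\G]$ is the group of a closed hyperbolic $3$-manifold, so it is finitely generated and its non-trivial elements have cyclic centralisers. Apply Theorem \ref{t:main} with $Z=1$, discarding $G\times G$ itself if it occurs among the $P_\lambda$.
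\end{proof}

The knot $5_2$ with $n=3$ gives the Weeks manifold, and the figure-eight knot with $n=4$ gives the other example in \cite[Theorem A]{BR}. We thus recover parts (3) and (4) of that theorem. Its parts (1) and (2) are rigidity statements, proved by arithmetic methods that are independent of this note. Further lattices to which Theorem \ref{t:main} applies were found by Nyberg-Brodda \cite{NB}.

\section{A question}

The hypothesis $H_2(\G,\Z)=0$ enters only in Lemma \ref{l:lift}, and the problem of doing without it is discussed in \cite{BR}. The hypothesis on centralisers enters only through \eqref{e:prime}, which suggests asking whether it is needed at all.

\begin{question}
Let $\G$ be as in Theorem \ref{t:main}, and let $G$ be a finitely generated, residually finite group that maps onto a finite-index subgroup of $[\G,\G]$. Are there always infinitely many non-isomorphic, finitely generated groups $P$ that form Grothendieck pairs $P\hr G\times G$?
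\end{question}

\end{document}
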